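\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dimH}{\mathrm{dim}_\mathrm{H}}
\newcommand{\dimP}{\mathrm{dim}_\mathrm{P}}
\newcommand{\dimB}{\overline{\mathrm{dim}}_\mathrm{B}}

\title{Optimal Dimension Bounds for Products of Arbitrary Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary set $E$, we determine all values taken by the Hausdorff dimension of $E\times F$ as $F$ ranges over the subsets of $\R^m$ of a given Hausdorff dimension. One explicit set $F$ attains the maximum for every $E$. This extends N.~Lutz's product characterization of packing dimension to all packing dimension profiles and to all separable metric spaces. We also prove that the original Bishop--Peres form of the characterization, with $F$ compact, is independent of ZFC when $E$ is arbitrary.
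\end{abstract}

\section{Introduction}

Hausdorff dimension is not additive under Cartesian products. The standard substitutes are the inequalities
\begin{equation}\label{eq:tricot}
\dimH(E)+\dimH(F)\leq\dimH(E\times F)\leq\dimP(E)+\dimH(F)\,,
\end{equation}
where $\dimP$ is packing dimension. They are due to Marstrand~\cite{Mar} and Tricot~\cite{Tri} in Euclidean spaces, and to Howroyd~\cite{How95,How96} in separable metric spaces. (Factors of products are nonempty throughout.) Bishop and Peres~\cite{BP96} proved that for analytic $E\subseteq\R^n$,
\begin{equation}\label{eq:bp}
\dimP(E)=\sup_{F\subseteq\R^n}\big(\dimH(E\times F)-\dimH(F)\big)\,,
\end{equation}
that compact sets $F$ suffice, and that the supremum is attained if $\dimP(E)<n$. Xiao~\cite{Xiao} independently obtained the formula for Borel sets. Using algorithmic dimension, N.~Lutz~\cite{Lutz} proved~\eqref{eq:bp} for every $E\subseteq\R^n$, with $F$ no longer compact.

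Formula~\eqref{eq:bp} says that the upper bound in~\eqref{eq:tricot} is nearly attained for \emph{some} value of $\dimH(F)$. Our first result gives the optimal bound for \emph{every} value. Let $H^s_\infty$ denote Hausdorff content, and fix an integer $m\geq1$ and a number $t\in[0,m]$. Call a metric space $X$ \emph{$(s,t)$-thin} if there is some $u>t$ such that
\[H^s_\infty\big(X\times[0,\delta]^m\big)=O(\delta^u)\quad\text{as }\delta\to0^+\,.\]
Define
\[\Phi^m_E(t)=\inf\{s>0: E\text{ is a countable union of $(s,t)$-thin sets}\}\,,\]
and let $W_t\subseteq\R^m$ be the dyadic Jarn\'ik--Besicovitch set
\[W_t=\bigcap_{u>t}\big\{y\in\R^m:\dist(y,2^{-a}\Z^m)<2^{-am/u}\text{ for infinitely many }a\in\N\big\}\,.\]

\begin{thm}\label{thm:range}
Let $E$ be a separable metric space with $\dimH(E)<\infty$. For all $m\geq1$ and $t\in[0,m]$,
\[\big\{\dimH(E\times F):F\subseteq\R^m,\ \dimH(F)=t\big\}=\big[\dimH(E)+t,\ \Phi^m_E(t)\big]\,.\]
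Moreover, $\dimH(W_t)=t$ and $\dimH(E\times W_t)=\Phi^m_E(t)$.
\end{thm}

The extremal set $W_t$ does not depend on $E$. For Euclidean $E$, the function $\Phi^m_E$ encodes the \emph{packing dimension profiles} $\dimP^s(E)$, which Falconer and Howroyd~\cite{FH} introduced to describe the packing dimensions of typical projections.

\begin{thm}\label{thm:profile}
For every $E\subseteq\R^n$, every $m\geq1$, and every $s\in(0,m]$,
\[\dimP^s(E)=s-\inf\big\{\dimH(F):F\subseteq\R^m,\ \dimH(E\times F)\geq s\big\}\,.\]
If the infimum is a positive number $t$, then it is attained by $F=W_t$.
\end{thm}

Since $\dimP^n(E)=\dimP(E)$, Lutz's theorem follows from the case $s=m=n$ and~\eqref{eq:tricot}. We can also remove the Euclidean hypothesis from~\eqref{eq:bp} and decide whether its supremum is always a maximum.

\begin{thm}\label{thm:packing}\
\begin{enumerate}
\item For every separable metric space $E$,
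\[\dimP(E)=\sup_{m\geq1}\ \sup_{F\subseteq\R^m}\big(\dimH(E\times F)-\dimH(F)\big)\,.\]
\item If $E\subseteq\R^n$, $m\geq n$, and $t=m-\dimP(E)>0$, then $F=W_t$ attains this supremum.
\item For every $n\geq1$ there is a compact set $E\subseteq\R^n$ with $\dimP(E)=n$ for which no set $F\subseteq\R^n$ attains it.
\end{enumerate}
\end{thm}

Part~3 settles the case not covered by the attainment theorem of Bishop and Peres. The survey~\cite{LL20} states~\eqref{eq:bp} with a maximum for all $E$. Part~2 confirms that statement when $\dimP(E)<n$, and part~3 shows that this restriction cannot be dropped.

It remains to ask whether the full Bishop--Peres theorem, with $F$ compact, holds for arbitrary sets. The usual axioms do not decide this.

\begin{thm}\label{thm:compact}\
\begin{enumerate}
\item If $E\subseteq\R^n$ is analytic, then every value in Theorem~\ref{thm:range} is attained by a compact set $F$.
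\item In Laver's model of ZFC, the same is true for every $E\subseteq\R^n$.
\item Under the continuum hypothesis (CH), there is a set $E\subseteq\R^n$ such that $\dimP(E)=n$ and $\dimH(E\times F)=\dimH(F)$ for all $m$ and all compact $F\subseteq\R^m$. If $V=L$, then $E$ can be taken coanalytic.
\end{enumerate}
Hence, if ZFC is consistent, it neither proves nor refutes that~\eqref{eq:bp} holds for all $E\subseteq\R^n$ with $F$ restricted to compact sets.
\end{thm}

Finally, Theorem~\ref{thm:range} implies that the other main result of~\cite{Lutz}, an intersection formula, is sharp for every analytic $E$ and every value of $\dimH(F)$. This is Theorem~\ref{thm:int}.

The idea of making $F$ large at the scales where $E$ is small comes from~\cite{BP96,Xiao}, and the idea of choosing those scales separately for each point of $E$ comes from~\cite{Lutz}. Products in which all factors are limsup sets were studied by Wang and Wu~\cite{WW}. The closest recent refinement of~\eqref{eq:bp} is due to Liu~\cite{Liu}, who treats analytic $E$ and compact $F$. He replaces $\dimH(F)$ by an intermediate dimension of $F$ and so characterizes a new dimension spectrum, whereas we prescribe $\dimH(F)$ itself.

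\section{Classical Fractal Dimensions}\label{sec:classical}

Euclidean spaces and products carry the maximum metric; this does not affect any of the dimensions below. We write $\bar B(x,\rho)$ for a closed ball, $a_+=\max\{a,0\}$, and $I_\delta=[0,\delta]^m$.

\begin{definition}
Let $E$ be a separable metric space. For $s>0$, the \emph{Hausdorff content} $H^s_\infty(E)$ is the infimum of $\sum_i\diam(U_i)^s$ over all countable covers $\{U_i\}$ of $E$. The \emph{Hausdorff} and \emph{packing dimensions} of $E$ are
\[\dimH(E)=\inf\{s>0:H^s_\infty(E)=0\}\,,\qquad
\dimP(E)=\inf\Big\{\sup_j\dimB(X_j):E=\bigcup_{j\in\N}X_j\Big\}\,,\]
where $\dimB$ is upper box dimension.
\end{definition}

Since $\sum_i a_i^p\leq(\sum_i a_i)^p$ for $p\geq1$ and $a_i\geq0$,
\begin{equation}\label{eq:power}
H^{s}_\infty(E)\leq H^{s'}_\infty(E)^{s/s'}\qquad(0<s'\leq s)\,.
\end{equation}

We use Falconer's formulation of the profiles, which applies to arbitrary sets.

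\begin{definition}[\cite{Fal}]
For $s,\delta>0$, let $\phi^s_\delta(x)=\min\{1,(\delta/|x|)^s\}$. The \emph{capacity} $C^s_\delta(X)$ of a nonempty bounded set $X\subseteq\R^n$ is given by
\[C^s_\delta(X)^{-1}=\inf_\mu\iint\phi^s_\delta(x-x')\,d\mu(x)\,d\mu(x')\,,\]
where $\mu$ ranges over probability measures on the closure $\overline X$. The \emph{packing dimension profile} of $E\subseteq\R^n$ is
\[\dimP^s(E)=\inf\Big\{\sup_j\limsup_{\delta\to0^+}\frac{\log C^s_\delta(X_j)}{\log(1/\delta)}:E\subseteq\bigcup_{j\in\N}X_j,\ X_j\text{ bounded}\Big\}\,.\]
\end{definition}

We have $0\leq\dimP^s(E)\leq s$, and $\dimP^s(E)=\dimP(E)$ for $s\geq n$~\cite{Fal}. We will use three classical theorems.
\begin{itemize}
\item \emph{Frostman's lemma}~\cite[Theorem 8.8]{Mat}. Every compact $Z\subseteq\R^N$ supports a measure $\nu$ with $\nu(\bar B(z,\rho))\leq\rho^s$ for all $z$ and $\rho$, and with $\nu(Z)\geq c\,H^s_\infty(Z)$, where $c=c(N,s)>0$.
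\item \emph{Davies's theorem}~\cite{Dav}. If $X\subseteq\R^N$ is analytic and $0<s<\dimH(X)$, then $X$ has a compact subset of positive and finite $s$-dimensional Hausdorff measure.
\item \emph{The slicing theorem}~\cite[Theorem 10.10]{Mat}. Suppose that $s>n$ and that a compact set $Z\subseteq\R^{2n}$ has positive and finite $s$-dimensional Hausdorff measure. Then for almost every $n$-dimensional subspace $P$, we have $\dimH(Z\cap(P+w))=s-n$ for a set of $w\in P^\perp$ of positive measure.
\end{itemize}

Every $y\in[0,1]^m$ has at least one \emph{expansion} $y=\sum_{i\geq1}b_i2^{-i}$ with digits $b_i\in\{0,1\}^m$. Each coordinate of $y-\sum_{i\leq r}b_i2^{-i}$ lies in $[0,2^{-r}]$. Thus the expansions of the points in a set of diameter at most $2^{-r}$ have at most $3^m$ different prefixes $(b_1,\ldots,b_r)$.

For a set $S$ of positive integers, let $S(r)=|S\cap[1,r]|$ and define the compact set
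\[Y_S=\Big\{\sum_{i\in S}b_i2^{-i}:b_i\in\{0,1\}^m\Big\}\,.\]
Choosing the digits independently and uniformly gives a probability measure $\mu_S$ on $Y_S$. By the prefix bound, every closed set $Q$ with $\diam(Q)\leq2^{-r}$ satisfies
\begin{equation}\label{eq:mass}
\mu_S(Q)\leq3^m\,2^{-mS(r)}\,.
\end{equation}
It is standard~\cite{BP17} that $\dimH(Y_S)=m\liminf_r S(r)/r$ and $\dimP(Y_S)=m\limsup_r S(r)/r$.

\section{Algorithmic Fractal Dimensions}\label{sec:alg}

The material here is needed only in Section~\ref{sec:compact}. Let $K^A(\sigma)$ be the prefix-free Kolmogorov complexity of a binary string $\sigma$ relative to an oracle $A\subseteq\N$; the empty oracle is omitted. We use the following standard facts~\cite{LV}. We have $\sum_\sigma2^{-K^A(\sigma)}\leq1$, and $K^A(\sigma)\leq2|\sigma|+c_0$ for an absolute constant $c_0$. If $B$ computes $A$, then $K^B\leq K^A+O(1)$. The \emph{coding theorem} states that if $p\geq0$ is lower semicomputable relative to $A$ and $\sum_\sigma p(\sigma)\leq1$, then $K^A(\sigma)\leq-\log_2p(\sigma)+O(1)$.

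\begin{definition}
For $x\in\R^n$ and $r\in\N$, let $K^A_r(x)$ be the complexity relative to $A$ of the standard binary code of the pair $(r,\lfloor2^rx\rfloor)$. The \emph{dimension} and \emph{strong dimension} of $x$ relative to $A$ are
\[\dim^A(x)=\liminf_{r\to\infty}\frac{K^A_r(x)}{r}\,,\qquad\Dim^A(x)=\limsup_{r\to\infty}\frac{K^A_r(x)}{r}\,.\]
\end{definition}

This version of $K^A_r$ differs from the one in~\cite{LL18,Lutz} by $O(\log r)$, so it gives the same dimensions. The \emph{point-to-set principle} of J.~H.~Lutz and N.~Lutz~\cite{LL18} states that for every $E\subseteq\R^n$,
\begin{equation}\label{eq:p2s}
\dimH(E)=\min_{A\subseteq\N}\sup_{x\in E}\dim^A(x)\,,\qquad\dimP(E)=\min_{A\subseteq\N}\sup_{x\in E}\Dim^A(x)\,.
\end{equation}

\section{The Optimal Product Inequality}\label{sec:range}

We prove Theorem~\ref{thm:range} in three steps: an upper bound, a matching lower bound, and an interpolation. Fix $E$, $m$, and $t$ as in the theorem, and let $W'_t=W_t\cap[0,1]^m$.

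\begin{lem}\label{lem:upper}
If $F\subseteq\R^m$ and $\dimH(F)\leq t$, then $\dimH(E\times F)\leq\Phi^m_E(t)$.
\end{lem}
\begin{proof}
Let $X\subseteq E$ be $(s,t)$-thin, with exponent $u>t$. We can cover $F$ by cubes whose side lengths $\delta_i$ make $\sum_i\delta_i^u$ arbitrarily small. Since
\[H^s_\infty(X\times F)\leq\sum_iH^s_\infty(X\times I_{\delta_i})=O\Big(\sum_i\delta_i^u\Big)\,,\]
we get $H^s_\infty(X\times F)=0$. Now take countable unions.
\end{proof}

For the lower bound, we start from an efficient cover of $E\times W'_t$ and count how many of its members of each size lie over a point $x\in E$. Points with large counts form thin sets. If the counts at $x$ were small, the cover would miss a random point of $\{x\}\times Y_S$, for a set $S$ adapted to $x$.

\begin{lem}\label{lem:lower}
$\dimH(E\times W'_t)\geq\Phi^m_E(t)$.
\end{lem}
\begin{proof}
Let $s_0>\dimH(E\times W'_t)$, let $\eta>0$, and put $s=s_0+2\eta$. It suffices to write $E$ as a countable union of $(s,t)$-thin sets.

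Take a sequence of covers of $E\times W'_t$ whose sums $\sum\diam^{s_0}$ tend rapidly to $0$. Replace each covering set by the product of the closures of its projections, and round diameters up to powers of $2$. This yields sets $U_i\subseteq E$, closed sets $Q_i\subseteq\R^m$, and integers $r_i\geq1$ such that
\[\diam(U_i),\diam(Q_i)\leq2^{-r_i}\,,\qquad\sum_i2^{-s_0r_i}<1\,,\]
and each point of $E\times W'_t$ lies in $U_i\times Q_i$ for infinitely many $i$. In particular, at most $2^{s_0r}$ indices have $r_i=r$. Let
\[N_r(x)=|\{i:r_i=r\text{ and }x\in U_i\}|\,.\]
For $u>0$ and integers $R\geq1$, define
\[X_{u,R}=\big\{x\in E:N_r(x)>2^{uR+m(r-R)_+-\eta r}\text{ for some }r\geq1\big\}\,.\]

\emph{Step 1: large counts give thin sets.} Fix $r$ and $\lambda>0$, and consider points of $\{x:N_r(x)>\lambda\}$ at mutual distances greater than $2^{-r}$. Each $U_i$ with $r_i=r$ contains at most one of them, so there are at most $2^{s_0r}/\lambda$ such points. Taking a maximal family, we see that $\{x:N_r(x)>\lambda\}$ is covered by at most $2^{s_0r}/\lambda$ closed balls of radius $2^{-r}$. The cube $I_{2^{-R}}$ is covered by $2^{m(r-R)_+}$ cubes of side $2^{-r}$. Therefore
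\begin{align*}
H^s_\infty(X_{u,R}\times I_{2^{-R}})
&\leq\sum_{r\geq1}2^{s_0r-uR-m(r-R)_++\eta r}\cdot2^{m(r-R)_+}\cdot2^{s(1-r)}\\
&=2^{s}\,2^{-uR}\sum_{r\geq1}2^{-\eta r}\,.
\end{align*}
Put $u_k=t+1/k$. It follows that for all $j,k\geq1$ the set $E_{k,j}=\bigcap_{R\geq j}X_{u_k,R}$ is $(s,t)$-thin.

\emph{Step 2: these sets cover $E$.} Suppose that $x\in E$ belongs to no $E_{k,j}$. For each $k$ there are then arbitrarily large $R$ with $x\notin X_{u_k,R}$. Starting from $R_0=1$, choose $R_k$ so that $x\notin X_{u_k,R_k}$ and
\[a_k:=\big\lceil\min\{u_k/m,1\}\,R_k\big\rceil>kR_{k-1}\,.\]
Then $R_{k-1}<a_k\leq R_k$ and $ma_k/R_k\to t$. Also
\begin{equation}\label{eq:ak}
u_kR_k\leq ma_k+a_k/k\,.
\end{equation}
This is clear if $u_k\leq m$, and otherwise it holds because $a_k=R_k$ and $u_k\leq m+1/k$.

Let $S$ be the set of positive integers outside $\bigcup_k(a_k,R_k]$. Every $y\in Y_S$ satisfies $\dist(y,2^{-a_k}\Z^m)\leq2^{-R_k}$ for all $k$. For each $u>t$ we have $R_k>a_km/u$ for large $k$, so $Y_S\subseteq W'_t$.

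Let $a_k\leq r<a_{k+1}$. The set $[1,r]\setminus(a_k,R_k]$ contains $a_k+(r-R_k)_+$ integers, and at most $R_{k-1}\leq r/k$ of them are missing from $S$. With~\eqref{eq:ak}, this gives
\begin{equation}\label{eq:count}
u_kR_k+m(r-R_k)_+\leq mS(r)+(m+1)r/k\,.
\end{equation}
Hence
\begin{align*}
\sum_{i:\,r_i=r,\ x\in U_i}\mu_S(Q_i)
&\leq3^mN_r(x)\,2^{-mS(r)}\tag{by inequality~\eqref{eq:mass}}\\
&\leq3^m\,2^{u_kR_k+m(r-R_k)_+-\eta r-mS(r)}\tag{since $x\notin X_{u_k,R_k}$}\\
&\leq3^m\,2^{(m+1)r/k-\eta r}\,.\tag{by inequality~\eqref{eq:count}}
\end{align*}
As $k\to\infty$ with $r$, these bounds are summable over $r$. By the Borel--Cantelli lemma, some $y\in Y_S$ lies in $Q_i$ for only finitely many $i$ with $x\in U_i$. But $(x,y)\in E\times W'_t$ is covered infinitely often, a contradiction.
\end{proof}

\begin{lem}\label{lem:interp}
Let $F\subseteq[0,1]^m$ satisfy $\dimH(F)\leq t$, and let $\dimH(E)+t\leq s\leq\dimH(E\times F)$. There is a set $G\subseteq[0,1]^m$ with $\dimH(G)=t$ and $\dimH(E\times G)=s$. If $F$ is compact, then so is $G$.
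\end{lem}
\begin{proof}
For $\lambda\in[0,1]$, let $T_\lambda$ be the set of $i\geq1$ such that the fractional part of $i\sqrt2$ is less than $\lambda$. These sets increase with $\lambda$, and $T_\lambda$ has density $\lambda$ by equidistribution. Let
\[F_\lambda=\Big\{\sum_{i\in T_\lambda}b_i2^{-i}:b_i\in\{0,1\}^m,\ \sum_{i\geq1}b_i2^{-i}\in F\Big\}\,.\]
Then $F_0=\{0\}$ and $F_1=F$. If $F$ is compact, then $F_\lambda$ is a continuous image of a compact set of digit sequences. By the prefix bound, a subset of $F$ of diameter at most $2^{-r}$ contributes to $F_\lambda$ a set covered by $3^m$ cubes of side $2^{-r}$. Thus $\dimH(F_\lambda)\leq t$.

For $\lambda<\lambda'$, the set $Y=Y_{T_{\lambda'}\setminus T_\lambda}$ has packing dimension $m(\lambda'-\lambda)$, and we have $F_{\lambda'}\subseteq F_\lambda+Y$ and $F_\lambda\subseteq F_{\lambda'}-Y$. Addition and subtraction are Lipschitz, so~\eqref{eq:tricot} gives
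\[|\dimH(E\times F_{\lambda'})-\dimH(E\times F_\lambda)|\leq m(\lambda'-\lambda)\,.\]
Hence $\dimH(E\times F_\lambda)=s$ for some $\lambda$. The compact set $Y'=Y_{T_{t/m}}$ has Hausdorff and packing dimension $t$, so $\dimH(E\times Y')=\dimH(E)+t\leq s$ by~\eqref{eq:tricot}. Take $G=F_\lambda\cup Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $v>u>t$. For every $a_0$, a bounded part of $W_t$ is covered by taking $O(2^{am})$ balls of radius $2^{-am/u}$ for each $a\geq a_0$. Since $\sum_a2^{am(1-v/u)}<\infty$, we get $\dimH(W_t)\leq t$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} now give
\[\dimH(E\times W_t)=\dimH(E\times W'_t)=\Phi^m_E(t)\,,\]
which is finite by~\eqref{eq:tricot}. When $E$ is a single point, this identity and Lemma~\ref{lem:upper} show that $\dimH(W_t)\geq\dimH(F)$ for every $F\subseteq\R^m$ of dimension $t$. So $\dimH(W_t)=t$.

By~\eqref{eq:tricot} and Lemma~\ref{lem:upper}, all the values $\dimH(E\times F)$ lie in the stated interval. By Lemma~\ref{lem:interp} with $F=W'_t$, they fill it.
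\end{proof}

\section{Product Characterizations of Packing Dimension and Its Profiles}\label{sec:profile}

Theorem~\ref{thm:profile} follows from Theorem~\ref{thm:range} once we compare the content of $X\times I_\delta$ with the capacity of $X$.

\begin{lem}\label{lem:cap}
Let $X\subseteq\R^n$ be bounded and $0<s\leq m$. There is a constant $c$ such that for all $\delta\in(0,1/2)$,
\[\tfrac14\,\delta^sC^s_\delta(X)\leq H^s_\infty(X\times I_\delta)\leq c\log(1/\delta)\,\delta^sC^s_\delta(X)\,.\]
\end{lem}
\begin{proof}
Let $\mu$ be a finitely supported probability measure on $X$. Put $p(x)=\int\phi^s_\delta(x-x')\,d\mu(x')$ and $J=\int p\,d\mu$. The set $X'=\{x\in X:p(x)\leq2J\}$ has $\mu(X')\geq1/2$. Let $\nu$ be the product of $\mu$ with normalized Lebesgue measure on $I_\delta$. If a set of diameter $d$ contains a point $(x,y)\in X'\times I_\delta$, then its outer $\nu$-measure is at most
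\[\mu(\bar B(x,d))\min\{1,d/\delta\}^m\leq2J\max\{1,d/\delta\}^s\min\{1,d/\delta\}^m\leq2J(d/\delta)^s\,,\]
since $s\leq m$. Summing over a cover gives $H^s_\infty(X\times I_\delta)\geq\delta^s/(4J)$. The kernel is continuous, so the infimum of $J$ over these measures is $C^s_\delta(X)^{-1}$. This proves the first inequality.

For the second, let $\nu$ instead be the measure given by Frostman's lemma on $\overline X\times I_\delta$. Its total mass $M$ is at least a constant times $H^s_\infty(X\times I_\delta)>0$. Let $\mu$ be the projection of $\nu/M$ to $\overline X$. For $\rho\geq\delta$ we have $\bar B(x,\rho)\times I_\delta\subseteq\bar B((x,0),\rho)$, so $\mu(\bar B(x,\rho))\leq\rho^s/M$. Thus, for $x\in\overline X$,
\[\int\phi^s_\delta(x-x')\,d\mu(x')\leq\mu(\bar B(x,\delta))+\sum_{\substack{i\geq0\\2^i\delta\leq\diam(X)}}2^{-is}\mu(\bar B(x,2^{i+1}\delta))=O\Big(\frac{\delta^s\log(1/\delta)}{M}\Big)\,.\]
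Integrating in $x$ gives $M=O(\log(1/\delta)\,\delta^sC^s_\delta(X))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $t_0=s-\dimP^s(E)\in[0,m]$. By Theorem~\ref{thm:range}, it suffices to prove two implications for $t\in[0,m]$: if $t<t_0$, then $\Phi^m_E(t)<s$; and if $t>0$ and $\Phi^m_E(t)<s$, then $t<t_0$.

Suppose that $t<t_0$, and choose $s'$ with $t+\dimP^s(E)<s'<s$. Then $E$ is a countable union of bounded sets $X$ with $C^s_\delta(X)=O(\delta^{-v})$ for some $v<s'-t$. Since $\phi^{s'}_\delta\geq\phi^s_\delta$, we have $C^{s'}_\delta(X)\leq C^s_\delta(X)$. By Lemma~\ref{lem:cap}, each $X$ is $(s',t)$-thin. Hence $\Phi^m_E(t)\leq s'<s$.

Suppose that $t>0$ and $\Phi^m_E(t)<s$. For some $s'<s$, the set $E$ is a countable union of bounded $(s',t)$-thin sets $X$. By~\eqref{eq:power}, $H^s_\infty(X\times I_\delta)=O(\delta^{ts/s'})$, so $C^s_\delta(X)=O(\delta^{ts/s'-s})$ by Lemma~\ref{lem:cap}. Hence $\dimP^s(E)\leq s-ts/s'<s-t$, that is, $t<t_0$.
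\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
\emph{Part 1.} By~\eqref{eq:tricot}, the supremum lies between $\dimH(E)$ and $\dimP(E)$. We may therefore assume that $\dimH(E)<\infty$ and $\dimP(E)>0$. Let $0<v<\dimP(E)$, choose $m>v$ so large that $vm/(m-v)<\dimP(E)$, and put $t=m-v$. It suffices to show that $\Phi^m_E(t)\geq m$, for then $\dimH(E\times W_t)-\dimH(W_t)\geq v$.

Otherwise, by~\eqref{eq:power}, $E$ is a countable union of $(m,t)$-thin sets. Let $X$ be one of them. For all small $\delta$, there is a cover $\{U_i\}$ of $X\times I_\delta$ with $\sum_i\diam(U_i)^m<\delta^t$. Each $U_i$ has diameter less than $\rho=\delta^{t/m}$. Suppose that $x_1,\ldots,x_N\in X$ have mutual distances greater than $\rho$. No $U_i$ meets two of the cubes $\{x_j\}\times I_\delta$. By comparing volumes, the sets meeting any one of these cubes contribute at least $\delta^m$ to the sum. So $N\leq\delta^{t-m}=\rho^{-vm/(m-v)}$. Hence $\dimB(X)\leq vm/(m-v)$ for each $X$, contradicting the choice of $m$.

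\emph{Part 2.} Since $\dimP^m(E)=\dimP(E)$, Theorem~\ref{thm:profile} with $s=m$ gives $\dimH(E\times W_t)\geq m=\dimP(E)+t$.

\emph{Part 3.} Let $m=n$. For $k\geq2$, let $S_k$ be the set of integers in $\bigcup_{j\geq k}(j!/k,\,j!]$, and put $E=\bigcup_{k\geq2}Y_{S_k}$. Since $0\in Y_{S_k}\subseteq[0,2^{-(k-1)!}]^n$, the set $E$ is compact. Since $\dimP(Y_{S_k})\geq n(1-1/k)$, it has packing dimension $n$.

We claim that $Y_{S_k}$ is $(s,0)$-thin for every $s>0$. Put $N=\lceil2n/s\rceil$. Given a large integer $R$, let $j$ be the largest integer with $j!/k\leq R$. If $R\geq Nj!$, let $r=R$; then $S_k(r)\leq j!\leq r/N$. If $R<Nj!$, let $r=j!/k$; then $S_k(r)\leq(j-1)!=kr/j$. In both cases $R/(Nk)\leq r\leq R$ and, for large $R$, $nS_k(r)\leq sr/2$. So $Y_{S_k}\times I_{2^{-R}}$ is covered by at most $2^{sr/2}$ cubes of side $2^{-r}$, and
\[H^s_\infty(Y_{S_k}\times I_{2^{-R}})\leq2^{-sr/2}\leq2^{-sR/(2Nk)}\,.\]
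This proves the claim. Hence $\Phi^n_E(0)=0$, and in particular $\dimH(E)=0$.

Let $F\subseteq\R^n$. If $\dimH(F)=0$, then $\dimH(E\times F)=0$ by Lemma~\ref{lem:upper}. If $\dimH(F)>0$, we use $\dimH(E\times F)\leq\dimH(E)+\dimP(F)\leq n$. Either way, $\dimH(E\times F)-\dimH(F)<n$.
\end{proof}

\section{Products with Compact Sets}\label{sec:compact}

In this section we prove Theorem~\ref{thm:compact}.

\subsection{When Compact Sets Suffice}

Laver's model~\cite{Lav} is obtained from a ground model $V$ of ZFC and CH by a countable support iteration of Laver forcing of length $\omega_2$. We need only the following well-known properties of it~\cite{BJ,Bla}.
\begin{itemize}
\item[(L1)] There are $\aleph_1$ subsets of $\N$ that belong to $V$.
\item[(L2)] Any $\aleph_1$ functions in $\N^\N$ are eventually dominated by a single function.
\item[(L3)] (The Laver property.) Let $(\Delta_i)_{i\in\N}\in V$ be a sequence of finite sets, and let $f\in\prod_i\Delta_i$. There is a sequence $(\Gamma_i)_{i\in\N}\in V$ with $f(i)\in\Gamma_i\subseteq\Delta_i$ and $|\Gamma_i|\leq2^i$ for all $i$.
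\end{itemize}
The Laver property has been applied to Hausdorff measures by Elekes and Stepr\=ans~\cite{ES} and by Goto~\cite{Goto}. The next lemma is an algorithmic version of that idea.

\begin{lem}\label{lem:laver}
In Laver's model, for every oracle $A$ there is an oracle $B\in V$ such that $\dim^B(z)\leq\dim^A(z)$ for all Euclidean points $z$.
\end{lem}
\begin{proof}
Let $\Sigma_i$ be the set of strings of length at most $2^i$. Let $\Delta_i$ be the set of functions $g:\Sigma_i\to\{0,\ldots,2^{i+1}+c_0\}$ with $\sum_\sigma2^{-g(\sigma)}\leq1$. The restriction $f(i)$ of $K^A$ to $\Sigma_i$ belongs to $\Delta_i$. Apply (L3), and let $B\in V$ encode the resulting sequence $(\Gamma_i)$. The function
\[p(\sigma)=\sum_{i:\,\sigma\in\Sigma_i}4^{-i-1}\sum_{g\in\Gamma_i}2^{-g(\sigma)}\]
is lower semicomputable relative to $B$, and $\sum_\sigma p(\sigma)\leq\sum_i4^{-i-1}2^i\leq1$. Keeping only the term with $i=\lceil\log_2|\sigma|\rceil$ and $g=f(i)$, the coding theorem gives
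\[K^B(\sigma)\leq K^A(\sigma)+2\log_2|\sigma|+O(1)\]
for nonempty $\sigma$. Thus $K^B_r(z)\leq K^A_r(z)+O(\log r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}, parts 1 and 2]
Write $\Phi=\Phi^m_E(t)=\dimH(E\times W'_t)$. It suffices to find compact sets $F_1,F_2,\ldots\subseteq W'_t$ with
\begin{equation}\label{eq:sigma}
\dimH\Big(E\times\bigcup_jF_j\Big)=\Phi\,.
\end{equation}
Indeed, $F=\{0\}\cup\bigcup_jj^{-1}F_j$ is then a compact subset of $[0,1]^m$. By countable stability and bi-Lipschitz invariance, $\dimH(F)\leq t$ and $\dimH(E\times F)=\Phi$. Lemma~\ref{lem:interp} then gives every value in the interval.

If $E$ is analytic, then so is $E\times W'_t$, since $W'_t$ is a $G_\delta$ set. Davies's theorem gives compact subsets of $E\times W'_t$ whose dimensions tend to $\Phi$. Their projections to $\R^m$ satisfy~\eqref{eq:sigma}.

Now work in Laver's model and let $E$ be arbitrary. By~\eqref{eq:p2s}, for each oracle $B\in V$ and each $k\geq1$ we can choose $(x_{B,k},y_{B,k})\in E\times W'_t$ with
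\[\dim^B(x_{B,k},y_{B,k})>\Phi-1/k\,.\]
Let $Y$ be the set of all the points $y_{B,k}$. By Lemma~\ref{lem:laver} and~\eqref{eq:p2s}, $\dimH(E\times Y)\geq\Phi$. By (L1), $|Y|\leq\aleph_1$.

As a nonempty $G_\delta$ set, $W'_t$ is the image of $\N^\N$ under a continuous map $\pi$. Choose a preimage of each point of $Y$. By (L2), one function $h$ eventually dominates all of these preimages. They therefore lie in the union of the compact sets $Z_j=\{g\in\N^\N:g(i)\leq h(i)+j\text{ for all }i\}$. The compact sets $F_j=\pi(Z_j)\subseteq W'_t$ cover $Y$, so they satisfy~\eqref{eq:sigma}.
\end{proof}

\subsection{When Compact Sets Do Not Suffice}

Zindulka~\cite{Zin} showed that $\dimH(E\times F)=\dimH(F)$ whenever $E$ has strong measure zero and $F$ is $\sigma$-compact. Under CH, a Luzin set is therefore an example for part~3, because it has strong measure zero and is not meager. Luzin sets are never coanalytic, so we give a different construction that handles both assertions. Coanalytic counterexamples to other theorems on dimension were obtained with the point-to-set principle by Slaman~\cite{Sla} and Richter~\cite{Ric}.

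For an oracle $D$, call $x\in\R^n$ \emph{$D$-flat} if for every $D$-computable $h:\N\to\N$ and every $k\geq1$, there is an $a\geq k$ such that $K_r(x)\leq r/k$ for all $r\in[a,h(a)]$.

\begin{lem}\label{lem:flat}
For all oracles $B$ and $D$, there is a $D$-flat point $x\in\R^n$ that computes $B$ and has $\Dim^D(x)=n$.
\end{lem}
\begin{proof}
We construct $x=\sum_ib_i2^{-i}$ with $b_i\in\{0,1\}^n$. The digits at square positions record $B$. The remaining, free, digits are chosen in stages to meet countably many requirements. Suppose that the first $\ell$ digits have been fixed.

To meet the flatness requirement for $(h,k)$, note that if the free digits in $(\ell,r]$ are zero, then the first $r$ digits have complexity $O(\ell+\sqrt r)$. This is at most $r/k$ for all $r\geq a$, provided that $a\geq k+\ell+2$ is large enough. Set the free digits in $(\ell,\max\{a,h(a)\}]$ to zero.

We also require, for each $k$, some $r\geq k$ with $K^D_r(x)\geq(n-1/k)r$. There are at least $2^{n(r-\ell-\sqrt r)}$ ways to fill the free digits in $(\ell,r]$. One of them gives complexity at least $n(r-\ell-\sqrt r)$ relative to $D$, which suffices for large $r$.

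Infinitely many digits are zero, so the first $r$ digits do represent $\lfloor2^rx\rfloor$ for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}, part 3]
For a finite or infinite sequence $\bar x$ of points of $\R^n$ and an oracle $B$, let $D(\bar x,B)$ be the Turing join of $B$ with the binary expansions of the terms of $\bar x$. Let $\mathcal F$ be the set of triples $(\bar x,B,x)$ such that $x$ satisfies the conclusion of Lemma~\ref{lem:flat} for $B$ and $D=D(\bar x,B)$. These conditions are arithmetical in the expansions, so $\mathcal F$ is Borel. Applying the lemma to the join of $B$ with any other oracle shows that each section $\{x:(\bar x,B,x)\in\mathcal F\}$ is cofinal in the Turing degrees.

Under CH, transfinite recursion yields an enumeration $\{B_\alpha:\alpha<\omega_1\}$ of all oracles and a set $E=\{x_\alpha:\alpha<\omega_1\}$ such that $(\bar x_\alpha,B_\alpha,x_\alpha)\in\mathcal F$ for all $\alpha$, where the sequence $\bar x_\alpha$ lists $\{x_\beta:\beta<\alpha\}$. A theorem of Vidny\'anszky~\cite[Theorem 1.3]{Vid} states that if $V=L$, then for any coanalytic $\mathcal F$ whose sections are cofinal in the Turing degrees, such enumerations exist with $E$ coanalytic.

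Let $D_\alpha=D(\bar x_\alpha,B_\alpha)$. Since $x_\beta$ computes $B_\beta$, the oracle $D_\alpha$ computes $B_\beta$ for all $\beta\leq\alpha$. In particular $\Dim^{B_\alpha}(x_\alpha)\geq\Dim^{D_\alpha}(x_\alpha)=n$, so $\dimP(E)=n$ by~\eqref{eq:p2s}.

Let $F\subseteq\R^m$ be compact and let $u>\dimH(F)$. By~\eqref{eq:p2s}, there is an oracle $A$ with $\dim^A(y)<u$ for all $y\in F$. If $|y-y'|<2^{-r}$, then $K^A_r(y')\leq K^A_r(y)+O(1)$. So for every $a\in\N$ and $y\in F$, there is an $r\geq a$ such that $K^A_r\leq ur$ on a neighborhood of $y$. By compactness, there is a function $h:\N\to\N$ such that
\begin{equation}\label{eq:window}
\text{for all $a\in\N$ and $y\in F$, some $r\in[a,h(a)]$ has $K^A_r(y)\leq ur$.}
\end{equation}
Choose $\beta$ such that $B_\beta$ computes $h$, and let $\alpha\geq\beta$ and $y\in F$. Since $x_\alpha$ is $D_\alpha$-flat,~\eqref{eq:window} gives, for every $k$, some $r\geq k$ with
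\[K^A_r(x_\alpha,y)\leq K_r(x_\alpha)+K^A_r(y)+O(1)\leq(u+1/k)r+O(1)\,.\]
Thus $\dim^A(x_\alpha,y)\leq u$, and $\dimH(\{x_\alpha:\alpha\geq\beta\}\times F)\leq u$ by~\eqref{eq:p2s}. The rest of $E\times F$ is a countable union of copies of $F$. Letting $u\to\dimH(F)$ gives $\dimH(E\times F)=\dimH(F)$.
\end{proof}

By part~2 and~\eqref{eq:bp}, the compact form of~\eqref{eq:bp} holds for all sets in Laver's model. By part~3, it fails in every model of CH. This proves the last sentence of Theorem~\ref{thm:compact}.

\section{Intersections of Fractals}\label{sec:int}

Lutz's intersection formula~\cite{Lutz} states that for all $E,F\subseteq\R^n$ and almost all $z\in\R^n$,
\begin{equation}\label{eq:int}
\dimH(E\cap(F+z))\leq\max\{0,\dimH(E\times F)-n\}\,.
\end{equation}
Combining it with Theorem~\ref{thm:range} for $m=n$ gives the best possible bound in terms of $E$ and $\dimH(F)$, at least for analytic $E$.

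\begin{thm}\label{thm:int}
Let $E,F\subseteq\R^n$ and $\dimH(F)=t$. For almost all $z\in\R^n$,
\[\dimH(E\cap(F+z))\leq\max\{0,\Phi^n_E(t)-n\}\,.\]
If $E$ is analytic, then for almost every $M\in\mathrm{GL}_n(\R)$, the set $F=MW_t$ gives equality here and in~\eqref{eq:int} for almost all $z$.
\end{thm}
\begin{proof}
Only the equality needs proof, and we may assume that $\Phi^n_E(t)>n$. Let $n<s<\Phi^n_E(t)$. By Theorem~\ref{thm:range} and Davies's theorem, some compact $Z\subseteq E\times W_t$ has positive and finite $s$-dimensional Hausdorff measure. The subspaces $P_M=\{(My,y):y\in\R^n\}$ form a coordinate chart of the Grassmannian. So by the slicing theorem, for almost every $M$ the set of $z$ with
\[\dimH\big(Z\cap(P_M+(z,0))\big)=s-n\]
has positive measure. This set is Borel, since the Hausdorff contents of the slices of a compact set are upper semicontinuous in $z$. Projection to the first factor maps such a slice into $E\cap(MW_t+z)$ and is bi-Lipschitz on it.

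Thus $\{z:\dimH(E\cap(MW_t+z))\geq s-n\}$ contains a Borel set of positive measure. It is also invariant under a dense group of translations, because $W_t+q=W_t$ for every dyadic rational vector $q$. By the Lebesgue density theorem, it contains almost every $z$. Now let $s\to\Phi^n_E(t)$ along a sequence.
\end{proof}

Under CH, the equality can fail for non-analytic $E$. A Sierpi\'nski set $E\subseteq\R^n$ is uncountable and meets every null set in a countable set. It has $\Phi^n_E(t)=n+t$, yet for $0<t<n$ all the intersections above are countable.

\section{Conclusion}

The largest dimension of a product $E\times F$, given $\dimH(F)$, is determined by the Hausdorff contents of the sets $X\times[0,\delta]^m$ with $X\subseteq E$, and no regularity of $E$ is needed to attain it. Regularity matters only when $F$ is required to be compact. In that case ZFC proves the result for analytic sets but not for coanalytic sets. We have not found a combinatorial principle that is exactly equivalent to the compact form of~\eqref{eq:bp} for all sets. It would also be interesting to determine the range of $\dimP(E\times F)$ for fixed $E$ and prescribed $\dimP(F)$.

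\end{document}
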